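\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

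\begin{document}

\title[Step-isometries on arbitrary Banach spaces]
{Rigidity of step-isometries on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A step-isometry is a map that does not change the integer part of any distance.
\v{S}emrl asked for which Banach spaces every almost surjective step-isometry,
or every step-isometry with dense image, defined on a dense subset must extend
to a surjective affine isometry. Wang, Tang and Luo recently settled the
reflexive case and several other special classes. We solve both problems for
all real Banach spaces.

To each Banach space $X$ we attach a closed subspace $J_X$, spanned by certain
ideals of continuous functions with reciprocal-integer weights. Every almost
surjective step-isometry agrees with an affine isometry modulo $J_X$, and no
smaller subspace has this property. Thus rigidity holds exactly when
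$J_X=\{0\}$. The same condition characterizes the spaces in which every
surjection preserving distance one in both directions is an isometry. It is
satisfied by all strictly convex spaces of dimension at least two and by
$L_1[0,1]$. The criterion has an unavoidable arithmetic component: we give
spaces $E_\lambda$, $\lambda>1$, with separable dual, such that $E_\lambda$ is
rigid precisely when $\lambda$ is not an integer.

As an application, typical countable dense sets are strongly non-Rado in every
separable Banach space that is not a $G$-space in the sense of Grothendieck.
This extends to infinite dimensions a theorem of Balister, Bollob\'as,
Gunderson, Leader and Walters.
\end{abstract}
\maketitle

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} observed that if each pair of points of a
countably infinite set is joined independently with a fixed probability
$p\in(0,1)$, then the outcome is almost surely one and the same graph, up to
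isomorphism. An explicit model of this graph is due to Rado \cite{Rado}. Bonato
and Janssen \cite{BJ} asked how much of this phenomenon survives when only
nearby vertices may be joined. For a countable dense subset $S$ of a normed
space, their graph $G(S,p)$ has vertex set $S$, and each pair at distance less
than $1$ is an edge independently with probability $p$. Following \cite{BBGLW},
the set $S$ is \emph{Rado} if two independent copies of $G(S,p)$ are almost
surely isomorphic, and \emph{strongly non-Rado} if they are almost surely not
isomorphic, for every $p\in(0,1)$.

The path metric of $G(S,p)$ records the integer parts of all large distances
in $S$. This leads to the following notion.

\begin{definition}
Let $A$ be a dense subset of a Banach space $X$. A map $f:A\to X$ is a
\emph{step-isometry} if
$\lfloor\norm{f(x)-f(y)}\rfloor=\lfloor\norm{x-y}\rfloor$ for all $x,y\in A$.
It is \emph{almost surjective} if $\sup_{y\in X}\dist(y,f(A))<\infty$.
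\end{definition}

On the real line, every increasing bijection commuting with integer translations
is a step-isometry, whereas the Euclidean plane has no step-isometries other than
isometries. The problem of separating these two kinds of behaviour has been
approached from two sides.

\subsection{Bijective step-isometries and random graphs}

In $\ell_\infty^n$, typical countable dense sets are Rado \cite{BJ}. Balister,
Bollob\'as, Gunderson, Leader and Walters showed that there is no other
finite-dimensional example.

\begin{theorem}[{\cite[Theorem 1]{BBGLW}}]\label{thm:BBGLW}
In a finite-dimensional normed space that is not isometric to any
$\ell_\infty^n$, almost all countable dense sets are strongly non-Rado.
\end{theorem}

Their proof uses the decomposition $X=\ell_\infty^d\oplus_\infty Y$ with $d$
maximal, and shows that every bijective step-isometry acts isometrically on $Y$.
In infinite dimensions, Bonato, Janssen and Quas \cite{BJQ1,BJQ2} found that
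typical sets, for natural sampling measures, are Rado in $c_0$, $c$ and $C[0,1]$.
In the other direction, typical sets are strongly non-Rado in $\ell_p$ for
$1<p<\infty$ by work of \v{S}emrl \cite{Semrl}, and in separable strictly convex
reflexive spaces of dimension at least two by work of Balogh, Walters and Zs\'ak
\cite{BWZ}. Wang, Tang and Luo \cite{WTL} weakened reflexivity to separability
of the dual, and also treated $\ell_1$. The general problem is raised in
\cite{BWZ}.

\begin{question}\label{q:rado}
In which separable Banach spaces are typical countable dense sets strongly
non-Rado?
\end{question}

\subsection{Step-isometries into the ambient space and affine rigidity}

We use the terminology in which \cite{WTL} records the problems of
\cite{Semrl}. A Banach space $X$ has \textbf{Property A} if each step-isometry
from a dense subset of $X$ into $X$ is the restriction of a surjective affine
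isometry. It has \textbf{Property B} if this is true for the almost surjective
ones, and \textbf{Property C} if it is true for those with dense image.

\begin{question}[\v{S}emrl]\label{q:BC}
Which Banach spaces have Property B? Which have Property C?
\end{question}

The strongest previous answer known to us is the following.

\begin{theorem}[{\cite[Theorem 5.12]{WTL}}]\label{thm:WTL}
For a reflexive real Banach space $X$, Properties B and C are equivalent, and
they hold if and only if $X$ is not isometric to a space of the form
$\R\oplus_\infty Y$.
\end{theorem}

Beyond reflexivity, \cite{WTL} proves Property B for complex spaces, for
$\ell_1$, and, in dimension at least two, for smooth spaces and for strictly
convex spaces with a dense set of Fr\'echet smooth points. A neighbouring
problem, going back to Aleksandrov, concerns surjections that preserve distance
one in both directions. Rassias and \v{S}emrl \cite{RS} showed that in dimension
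at least two these are approximate isometries, and gave sufficient conditions
for them to be isometries.

We answer Question~\ref{q:BC} with no restriction on the space. The summand $\R$
in Theorem~\ref{thm:WTL} has to be replaced by the following objects.

\begin{definition}\label{def:tower}
A \emph{tower} is a sequence $\cL=(L_n)_{n\ge1}$ of locally compact Hausdorff
spaces, each a closed subspace of the next, whose union $L$ is nonempty. Some of
the $L_n$ may be empty. Let $C_b(\cL)$ be the space of functions $u:L\to\R$ that
are continuous on every $L_n$ and have finite norm
\[
 \norm u=\sup_{n\ge1}\ \frac1n\,\sup_{L_n}|u|.
\]
Let $C_0(\cL)$ be the closed subspace of those $u$ for which
$u|_{L_n}\in C_0(L_n)$ for all $n$ and $\frac1n\sup_{L_n}|u|\to0$.

A subspace $J$ of a real Banach space $X$ is a \emph{tower ideal} if there are a
tower $\cL$, a Banach space $Y$ and a linear isometric embedding of $X$ into
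$C_b(\cL)\oplus_\infty Y$ that carries $J$ onto $C_0(\cL)\oplus\{0\}$. We write
$J_X$ for the closed linear span of all tower ideals of $X$, so that
$J_X=\{0\}$ if there are none.
\end{definition}

Our main result, Theorem~\ref{thm:structure}, says that for every almost
surjective step-isometry $f:A\to X$ there is a surjective linear isometry $U$
with
\[
 f(x)-f(y)-U(x-y)\in J_X\qquad(x,y\in A),
\]
and that $J_X$ cannot be reduced. It follows (Theorem~\ref{thm:classification})
that \emph{a real Banach space $X$ fails Property B, equivalently Property C, if
and only if, up to linear isometry,}
\begin{equation}\label{eq:sandwich}
 C_0(\cL)\oplus\{0\}\ \subset\ X\ \subset\ C_b(\cL)\oplus_\infty Y
\end{equation}
\emph{for some tower $\cL$ and some Banach space $Y$.} When $L$ is a single
point, \eqref{eq:sandwich} says that $X$ has a one-dimensional
$\ell_\infty$-summand. The paper is arranged as follows.

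Section~\ref{sec:lemmas} shows that a normalized step-isometry acts by a
monotone function along each functional in the weak$^*$ closure of the extreme
points of the dual ball. The normalization, the comparison with distant points
and the monotone functions are adapted from \cite[Section 2]{WTL}, where the
functionals come from smooth points. Choquet's lemma allows us to dispense with
smoothness and separability.

Section~\ref{sec:towers} constructs step-isometries from tower ideals. The
construction is a weighted form of the coordinatewise examples in
\cite{BJ,BBGLW}.

Section~\ref{sec:freq} contains the main new argument. From the Fourier
coefficients of the monotone functions we obtain a set of frequencies in $X^*$,
and inside this set we build a tower.

Section~\ref{sec:rigidity} proves the two main theorems, and
Section~\ref{sec:concrete} applies them to particular spaces. There we extend
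Theorem~\ref{thm:WTL} to all spaces with no isometric copy of $c_0$, and show by
an example that the integer weights in Definition~\ref{def:tower} are essential.

Section~\ref{sec:rado} deals with Question~\ref{q:rado}. It extends
Theorem~\ref{thm:BBGLW} to all separable Banach spaces, with $G$-spaces in place
of the spaces $\ell_\infty^n$.

\section{Basic lemmas on step-isometries}\label{sec:lemmas}

From now on $X$ is a nonzero real Banach space, $B_X$ is its closed unit ball,
and $A$ is a dense subset of $X$. Unless stated otherwise, $X^*$ carries the
weak$^*$ topology. We put
\[
 K=\overline{\operatorname{ext}B_{X^*}}^{\,w^*},\qquad K_0=K\setminus\{0\}.
\]
The set $K$ is compact and symmetric, and $\norm x=\max_{\phi\in K}\phi(x)$. We
may therefore regard $X$ as a closed subspace of $C(K)$. We write $\med(a,b,c)$
for the median of three real numbers, and apply it to functions pointwise.

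For the applications it is convenient to relax the notion of step-isometry
slightly; compare the step-isometries for large distances of \cite{BWZ}.

\begin{definition}
A map $f:A\to X$ is a \emph{weak step-isometry} if there is $k_0\in\N$ such
that, for all integers $k\ge k_0$ and all $x,y\in A$,
\begin{equation}\label{eq:weak}
\begin{aligned}
 \norm{x-y}<k\ &\Longrightarrow\ \norm{f(x)-f(y)}\le k,\\
 \norm{x-y}>k\ &\Longrightarrow\ \norm{f(x)-f(y)}\ge k.
\end{aligned}
\end{equation}
It is \emph{normalized} if $\sup_{x\in A}\norm{f(x)-x}<\infty$.
\end{definition}

Every step-isometry satisfies \eqref{eq:weak} with $k_0=1$. We shall use two
known results. The second is Choquet's lemma.

\begin{theorem}[\cite{Dilworth,SV}]\label{thm:stability}
Let $h:X\to X$ satisfy
$\sup_{x,y}\bigl|\norm{h(x)-h(y)}-\norm{x-y}\bigr|<\infty$. If $h$ is almost
surjective or $\dim X<\infty$, then there is a surjective linear isometry $U$ of
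$X$ such that $\sup_x\norm{h(x)-Ux}<\infty$.
\end{theorem}

\begin{lemma}[see {\cite[Chapter 3]{Fabian}}]\label{lem:choquet}
If a relatively weak$^*$ open set $W\subset B_{X^*}$ contains an extreme point of
$B_{X^*}$, then there are a unit vector $e\in X$ and $\alpha>0$ such that
$\{\phi\in B_{X^*}:\phi(e)>1-\alpha\}\subset W$.
\end{lemma}

\begin{lemma}\label{lem:normalization}
Let $f:A\to X$ be a weak step-isometry, and suppose that $f$ is almost surjective
or $\dim X<\infty$. Then there is a surjective linear isometry $U$ of $X$ such
that $U^{-1}f$ is a normalized weak step-isometry.
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $f$ changes each distance by at most $k_0$. Choose a map
$a:X\to A$ that is the identity on $A$ and satisfies $\norm{a(x)-x}<1$. Then
$h=f\circ a$ extends $f$, has the same range, and changes each distance by at
most $k_0+2$. Apply Theorem~\ref{thm:stability} to $h$.
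\end{proof}

For the rest of this section, $F:A\to X$ is a normalized weak step-isometry, and
\[
 D(x)=F(x)-x,\qquad M=\sup_{x\in A}\norm{D(x)}.
\]

\begin{proposition}\label{prop:order}
For all $\phi\in K$, $x,y\in A$ and $n\in\Z$,
\begin{equation}\label{eq:order}
 \phi(y-x)>n\quad\Longrightarrow\quad\phi(Fy-Fx)\ge n.
\end{equation}
In particular, $\norm{D(x)-D(y)}\le1$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:order} fails. For some $\eps>0$ the relatively open set
\[
 W=\{\psi\in B_{X^*}:\ \psi(y-x)>n+\eps,\ \ \psi(Fy-Fx)<n\}
\]
then meets $K$, and hence contains an extreme point. Take $e$ and $\alpha$ from
Lemma~\ref{lem:choquet}. For each integer $k>\eps$ choose $z_k\in A$ with
$\norm{z_k-y-(k-\eps/2)e}<\eps/2$, so that
\[
 k-\eps<\norm{z_k-y}<k.
\]
Let $\psi_k$ and $\chi_k$ be norm-one functionals that norm $z_k-y$ and
$Fz_k-Fx$, respectively. As $D$ is bounded, both $(z_k-y)/k$ and $(Fz_k-Fx)/k$
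converge in norm to $e$. Hence $\psi_k(e)\to1$ and $\chi_k(e)\to1$. Fix $k$ so
large that $\psi_k,\chi_k\in W$ and $k,k+n\ge k_0$. Then
\[
 \norm{z_k-x}\ge\psi_k(z_k-y)+\psi_k(y-x)>k+n.
\]
By \eqref{eq:weak} we have $\norm{Fz_k-Fx}\ge k+n$ and $\norm{Fz_k-Fy}\le k$.
This gives the contradiction
\[
 k+n\le\chi_k(Fz_k-Fx)=\chi_k(Fz_k-Fy)+\chi_k(Fy-Fx)<k+n.
\]

Taking $n=\lceil\phi(y-x)\rceil-1$ in \eqref{eq:order}, we get
$\phi(D(y)-D(x))\ge-1$ for every $\phi\in K$. Since $K$ is symmetric and norming,
the last assertion follows.
\end{proof}

Let $\xi$ be a nonzero multiple of an element of $K_0$. Since $K=-K$, the case
$n=0$ of \eqref{eq:order} shows that
\begin{equation}\label{eq:monotone}
 \xi(x)<\xi(y)\quad\Longrightarrow\quad\xi(Fx)\le\xi(Fy)\qquad(x,y\in A).
\end{equation}
The set $\xi(A)$ is dense in $\R$. For $t\in\R$ define
\begin{gather*}
 g_\xi(t)=\sup\{\xi(Fx):x\in A,\ \xi(x)<t\},\qquad
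 g_\xi^+(t)=\inf\{\xi(Fx):x\in A,\ \xi(x)>t\},\\
 h_\xi(t)=g_\xi(t)-t.
\end{gather*}
We call $t$ \emph{regular} for $\xi$ if $g_\xi(t)=g_\xi^+(t)$.

\begin{lemma}\label{lem:profile}
Let $\xi$ be as above.
\begin{enumerate}
\item[(i)] The functions $g_\xi\le g_\xi^+$ are nondecreasing,
$|h_\xi|\le M\norm\xi$, and all but countably many $t$ are regular. For $x\in A$
we have $g_\xi(\xi(x))\le\xi(Fx)\le g_\xi^+(\xi(x))$.
\item[(ii)] If $t$ is regular, $x_j\in A$ and $\xi(x_j)\to t$, then
$\xi(D(x_j))\to h_\xi(t)$.
\item[(iii)] If $t$ is regular and $\lambda\ne0$, then
$h_{\lambda\xi}(\lambda t)=\lambda h_\xi(t)$.
\item[(iv)] For $\phi\in K_0$, the function $h_\phi$ is $1$-periodic.
\item[(v)] On $K_0\times\R$, the function $g_\phi(t)$ is lower semicontinuous and
$g^+_\phi(t)$ is upper semicontinuous. The map $\phi\mapsto h_\phi$ is continuous
from $K_0$ to $L_1[0,1]$ with its norm topology.
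\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequalities follow from \eqref{eq:monotone}, the density of $\xi(A)$ and
the bound on $D$. If $s<t$, then there is $x\in A$ with $s<\xi(x)<t$, and so
$g_\xi^+(s)\le g_\xi(t)$. The open intervals $(g_\xi(t),g_\xi^+(t))$ are
therefore pairwise disjoint, and only countably many of them are nonempty.

(ii) Given $\eps>0$, choose $a,b\in A$ with $\xi(a)<t<\xi(b)$,
$\xi(Fa)>g_\xi(t)-\eps$ and $\xi(Fb)<g_\xi(t)+\eps$. By \eqref{eq:monotone},
$\xi(Fa)\le\xi(Fx_j)\le\xi(Fb)$ for all large $j$.

(iii) By definition, $g_{\lambda\xi}(\lambda t)$ equals $\lambda g_\xi(t)$ if
$\lambda>0$, and $\lambda g_\xi^+(t)$ if $\lambda<0$.

(iv) Let $n=\pm1$, and let $x\in A$ satisfy $\phi(x)<t$. Choose $y\in A$ with
$\phi(x)+n<\phi(y)<t+n$. By \eqref{eq:order},
$g_\phi(t+n)\ge\phi(Fy)\ge\phi(Fx)+n$. Thus $g_\phi(t+n)\ge g_\phi(t)+n$ for all
$t$ and both signs of $n$, which forces equality.

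(v) The set $\{(\phi,t):g_\phi(t)>s\}$ is the union over $x\in A$ of the open
sets $\{(\phi,t):\phi(x)<t,\ \phi(Fx)>s\}$. The argument for $g^+$ is symmetric.
Now let $\phi_\beta\to\phi$ be a convergent net in $K_0$. By semicontinuity and
$g\le g^+$, we have $g_{\phi_\beta}(t)\to g_\phi(t)$ at each $t$ that is regular
for $\phi$. Given $\delta>0$, choose such points $t_0<\dots<t_N$, with gaps less
than $\delta$, $t_0\in[-1,0]$ and $t_N\in[1,2]$. Eventually, for every $i$, both
$g_{\phi_\beta}$ and $g_\phi$ map $[t_{i-1},t_i]$ into
$[g_\phi(t_{i-1})-\delta,\,g_\phi(t_i)+\delta]$. Then
\[
 \int_0^1|h_{\phi_\beta}-h_\phi|\,dt
 \le\delta\bigl(g_\phi(t_N)-g_\phi(t_0)\bigr)+2\delta\le5\delta.\qedhere
\]
\end{proof}

\section{Step-isometries on spaces with a tower ideal}\label{sec:towers}

We begin with some elementary properties of the spaces in
Definition~\ref{def:tower}.

\begin{lemma}\label{lem:tower}
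Let $\cL$ be a tower.
\begin{enumerate}
\item[(i)] If $u:L\to\R$ is continuous on each $L_n$ and $|u|\le|w|$ for some
$w\in C_0(\cL)$, then $u\in C_0(\cL)$.
\item[(ii)] Every function in $C_0(L_n)$ extends to a bounded function in
$C_0(\cL)$. In particular, tower ideals are nonzero.
\item[(iii)] The bounded functions are dense in $C_0(\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. Tietze's theorem, applied in the one-point
compactification, extends a function in $C_0(L_m)$ to one in $C_0(L_{m+1})$ with
the same supremum norm. Repeating this for all $m\ge n$ proves (ii). For (iii),
let $u\in C_0(\cL)$ and $R=\sup_{L_N}|u|$, where $L_N\ne\emptyset$. The bounded
function $\med(-R,u,R)$ lies in $C_0(\cL)$, and its distance from $u$ is at most
$\sup_{n>N}\frac1n\sup_{L_n}|u|$. This tends to $0$ as $N\to\infty$.
\end{proof}

A surjective linear isometry of $X$ permutes the tower ideals, and so it maps
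$J_X$ onto itself. The next lemma is an instance of a standard fact about
$M$-ideals \cite[Chapter I]{HWW}. We include the usual argument, which is based
on intersections of balls.

\begin{lemma}\label{lem:extreme}
If $J_X\ne X$, then every extreme point of the unit ball of
$J_X^\perp\subset X^*$ is an extreme point of $B_{X^*}$.
\end{lemma}

\begin{proof}
Let $J$ be a tower ideal, represented as in \eqref{eq:sandwich}. Take
$x=(u,y)\in B_X$, $a\in B_J$ and $\eps>0$, and put
$z=\med(-|a|/\eps,\,u,\,|a|/\eps)$. Then $z\in J$ by Lemma~\ref{lem:tower}(i).
At a point $t\in L_n$, either $z(t)=u(t)$, or else
$|a(t)|<\eps|u(t)|\le\eps n$ and $|u(t)-z(t)|\le n$. In both cases
$|u(t)-z(t)\pm a(t)|\le(1+\eps)n$. Hence
\begin{equation}\label{eq:twoball}
 \norm{x-z\pm a}\le1+\eps.
\end{equation}

Let $\phi$ be an extreme point of the unit ball of $J_X^\perp$, and suppose that
$\phi=(\psi_1+\psi_2)/2$ with $\psi_1,\psi_2\in B_{X^*}$. Since $\norm\phi=1$, we
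may choose $x$ above with $\phi(x)>1-\eps$. By \eqref{eq:twoball},
\[
 2+2\eps\ge\psi_1(x-z+a)+\psi_2(x-z-a)=2\phi(x)+(\psi_1-\psi_2)(a).
\]
So $(\psi_1-\psi_2)(a)\le4\eps$ for all $a\in B_J$ and all $\eps>0$. It follows
that $\psi_1=\psi_2=\phi=0$ on $J$. As $J$ was arbitrary,
$\psi_1,\psi_2\in J_X^\perp$, and therefore $\psi_1=\psi_2$.
\end{proof}

Let $\mathcal F(X)$ be the set of normalized bijective step-isometries
$F:X\to X$ that fix $0$, are bi-Lipschitz, and preserve every integer distance in
both directions.

\begin{proposition}\label{prop:construction}
The subspace $J_X$ is contained in the closed linear span of
\[
 \{F(x)-x:\ F\in\mathcal F(X),\ x\in X\}.
\]
\end{proposition}

\begin{proof}
Let $J$ be a tower ideal, represented as in \eqref{eq:sandwich}. For
$w\in C_0(\cL)$ with $\sup_L|w|\le1/(4\pi)$, define
\[
 F_w(u,y)=\bigl(u+w\sin(2\pi u),\,y\bigr)\qquad((u,y)\in X).
\]
By Lemma~\ref{lem:tower}(i), $F_w-I$ maps $X$ into $J$. It is bounded and
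$\frac12$-Lipschitz. By the contraction principle, $F_w$ is a bi-Lipschitz
bijection of $X$, and it fixes $0$.

For $t\in L$, the function $\tau_t(s)=s+w(t)\sin(2\pi s)$ is strictly increasing
and commutes with integer translations. Thus, for every $m\in\N$,
\[
 |s-s'|\le m\iff|\tau_t(s)-\tau_t(s')|\le m.
\]
For $k\in\N$, the inequality $\norm{(u,y)-(u',y')}\le k$ means that
$\norm{y-y'}\le k$ and that $|u(t)-u'(t)|\le nk$ for all $n\in\N$ and $t\in L_n$.
Since $nk$ is an integer, $F_w$ maps the closed ball of radius $k$ about any
point $x$ onto the closed ball of radius $k$ about $F_w(x)$. Being a
homeomorphism, it does the same for the interiors and the boundaries of these
balls. Hence $F_w\in\mathcal F(X)$.

Now let $z\in C_0(\cL)$ satisfy $\sup_L|z|\le(4\pi)^{-2}$, and put
\[
 w=\sgn(z)\sqrt{|z|},\qquad u=\frac1{2\pi}\arcsin\sqrt{|z|}.
\]
These functions are bounded, and their restrictions to each $L_n$ lie in
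$C_0(L_n)$. So they belong to $C_0(\cL)$, and $F_w(u,0)-(u,0)=(z,0)$. By
Lemma~\ref{lem:tower}(iii), such vectors span a dense subspace of $J$.
\end{proof}

\section{The frequencies of a step-isometry}\label{sec:freq}

Throughout this section $F:A\to X$ is a normalized weak step-isometry, and we
keep the notation of Section~\ref{sec:lemmas}. For $\phi\in K_0$ and $n\in\Z$,
let $\widehat h_\phi(n)=\int_0^1h_\phi(t)e^{-2\pi int}\,dt$. If $\xi$ is a
nonzero multiple of an element of $K_0$, set
\[
 \gamma(\xi)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Rh_\xi(t)e^{-2\pi it}\,dt.
\]
For all other $\xi\in X^*$, set $\gamma(\xi)=0$. By parts (iii) and (iv) of
Lemma~\ref{lem:profile} and the substitution $t=\lambda s$, the limit exists,
and for $\phi\in K_0$ and $\lambda\ne0$ we have
\begin{equation}\label{eq:gamma}
 \gamma(\lambda\phi)=
 \begin{cases}
  \lambda\,\widehat h_\phi(\lambda)&\text{if }\lambda\in\Z,\\
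  0&\text{if }\lambda\notin\Z.
 \end{cases}
\end{equation}
We define the set of \emph{frequencies} of $F$, and a sequence of compact sets,
by
\[
 \Lambda=\{\xi\in X^*:\gamma(\xi)\ne0\},\qquad Q_n=K\cup2K\cup\dots\cup nK.
\]

\begin{lemma}\label{lem:freq}
The following statements hold.
\begin{enumerate}
\item[(i)] We have $0\notin\Lambda\subset\bigcup_nQ_n$. If $\xi\in\Lambda$ and
$\phi\in K_0\cap\R\xi$, then $\xi\in\Z\phi$.
\item[(ii)] The function $\gamma$ is Borel, $|\gamma|\le1$, and $\Lambda\cap Q_n$
is open in $Q_n$ for every $n$.
\item[(iii)] If $\phi\in K$ and $\phi\circ D$ is not constant on $A$, then
$n\phi\in\Lambda$ for some $n\in\Z\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:gamma} and $K=-K$.

(ii) By \eqref{eq:gamma} and Lemma~\ref{lem:profile}(v), $\gamma$ is continuous
on each of the locally compact sets $mK_0$, $m\in\N$, and it vanishes off their
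union. So $\gamma$ is Borel, and each $mK\setminus\Lambda$ is compact. Hence
$Q_n\setminus\Lambda$ is compact. For $n\ne0$, the number
$2\pi in\,\widehat h_\phi(n)$ is the $n$th Fourier coefficient of the probability
measure $dg_\phi$ on $\R/\Z$. This gives $|\gamma|\le1$.

(iii) Clearly $\phi\ne0$. If $\widehat h_\phi(n)=0$ for all $n\ne0$, then
$h_\phi$ equals a constant $b$ almost everywhere. By monotonicity,
$g_\phi(t)=g_\phi^+(t)=t+b$ for every $t$. Lemma~\ref{lem:profile}(i) then gives
$\phi\circ D\equiv b$, contrary to the hypothesis.
\end{proof}

The next lemma says that a function on $\Lambda$, extended homogeneously to $K$,
satisfies every linear relation that is satisfied by the elements of $X$.
Rigidity forced by a finite linear relation was used in \cite[Lemma 2.8]{WTL}.
Here the relation is given by an arbitrary measure.

\begin{lemma}\label{lem:measure}
Let $u:X^*\to\R$ be a Borel function that vanishes outside $\Lambda$, and suppose
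that $\sup_{\phi\in K}\sum_{n\ne0}|u(n\phi)/n|<\infty$. Put
\[
 Pu(\phi)=\sum_{n\in\Z\setminus\{0\}}\frac{u(n\phi)}n\qquad(\phi\in K).
\]
Then $\int Pu\,d\mu=0$ for every finite signed Radon measure $\mu$ on $K$ that
annihilates $X$. In particular, if $Pu$ is continuous on $K$, then $Pu\in X$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by the Hahn--Banach and Riesz
theorems. To prove the first, note that $Pu$ and all elements of $X$ vanish at
the zero functional. So we may assume that $\mu$ is carried by $K_0$.

\emph{Step 1: there is $v\in X$ with $\phi(v)\ne0$ for $|\mu|$-almost every
$\phi$.} The measure $|\mu|$ is carried by a $\sigma$-compact subset of $K_0$.
This subset is covered by countably many open sets $\{\phi:\phi(v_j)\ne0\}$, with
$v_j\in B_X$. For each $\phi$ in their union, the power series
$\sum_js^j\phi(v_j)$ has only countably many zeros in $(0,1)$. By Fubini's
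theorem, $v=\sum_js^jv_j$ has the required property for almost every
$s\in(0,1)$.

\emph{Step 2: for each $x\in X$ and almost every $t\in\R$,}
\begin{equation}\label{eq:ae}
 \int h_\phi\bigl(\phi(x)+t\phi(v)\bigr)\,d\mu(\phi)=0.
\end{equation}
By Lemma~\ref{lem:profile}(v), the integrand is a Borel function of $(\phi,t)$,
and the pairs $(\phi,t)$ for which $\phi(x+tv)$ is not regular for $\phi$ form a
Borel set. Since $\R$ is second countable, the Borel sets of $K_0\times\R$ belong
to the product $\sigma$-algebra. If $\phi(v)\ne0$, then only countably many $t$
are exceptional for $\phi$. By Fubini's theorem, for almost every $t$ the number
$\phi(x+tv)$ is regular for $|\mu|$-almost every $\phi$. Fix such a $t$, and
choose $x_j\in A$ with $x_j\to x+tv$. We have $\int\phi(D(x_j))\,d\mu(\phi)=0$,
because $D(x_j)\in X$. Lemma~\ref{lem:profile}(ii) and dominated convergence now
give \eqref{eq:ae}.

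\emph{Step 3: smoothing.} Let $\theta:\R\to[0,1]$ be a smooth function supported
in $\{s:a\le|s|\le b\}$, where $0<a<b$. Choose a Schwartz function $\kappa$ with
$\theta(s)=\int\kappa(t)e^{2\pi ist}\,dt$. If $h$ is bounded, measurable and
$1$-periodic, $r\in\R$ and $s\ne0$, then
\[
 \int\kappa(t)\,h(r+ts)\,dt=\sum_{n\ne0}\widehat h(n)\,e^{2\pi inr}\,\theta(ns).
\]
Indeed, the sum is finite, the formula holds for trigonometric polynomials, and
the Fej\'er means of $h$ converge to $h$ boundedly almost everywhere. Multiply
\eqref{eq:ae} by $\kappa(t)$, integrate in $t$, and use \eqref{eq:gamma}. We
obtain
\begin{equation}\label{eq:fourier}
 \int\sum_{n\ne0}\frac{\gamma(n\phi)}n\,\theta(n\phi(v))\,
 e^{2\pi in\phi(x)}\,d\mu(\phi)=0\qquad(x\in X).
\end{equation}

\emph{Step 4: uniqueness of the Fourier transform.} For each $s\in\R$ we have
\[
 \sum_{n\ne0}\theta(ns)/|n|\le2b/a.
\]
To see this, let $N$ be the least positive integer with $a\le N|s|\le b$, if
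there is one. All other such integers lie between $N$ and $Nb/a$, so their
reciprocals, together with $1/N$, add up to at most $b/a$. Consequently the
formula
\[
 \int w\,d\sigma=\int\sum_{n\ne0}\frac{\gamma(n\phi)}n\,\theta(n\phi(v))\,
 w(n\phi)\,d\mu(\phi),
\]
for bounded Borel functions $w$, defines a finite complex Radon measure $\sigma$
on $X^*$. The map $\iota(\xi)=(e^{2\pi i\xi(x)})_{x\in X}$ is a continuous
injection of $X^*$ into the compact group $\mathbb T^X$. Each character of this
group pulls back to a function $\xi\mapsto e^{2\pi i\xi(x)}$ with $x\in X$. By
\eqref{eq:fourier}, all Fourier coefficients of the Radon measure
$\iota_*\sigma$ vanish, and so $\iota_*\sigma=0$. For a compact set
$C\subset X^*$ we get $\sigma(C)=\iota_*\sigma(\iota(C))=0$. Hence $\sigma=0$.

Finally, choose functions $\theta_j$ as in Step 3 that converge pointwise to $1$
on $\R\setminus\{0\}$. Let $H_j=\{|\gamma|\ge1/j,\ |u|\le j\}$, and take $w$ equal
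to $u/\gamma$ on $H_j$ and to $0$ elsewhere. Then
\[
 \int\sum_{n\ne0}\frac{u(n\phi)}n\,\mathbf 1_{H_j}(n\phi)\,
 \theta_j(n\phi(v))\,d\mu(\phi)=0.
\]
The sets $H_j$ increase to $\Lambda$. Letting $j\to\infty$ and using dominated
convergence, we conclude that $\int Pu\,d\mu=0$.
\end{proof}

A line through the origin may contain many frequencies. We now select a large
subset of $\Lambda$ that has at most one point on each line.

\begin{lemma}\label{lem:section}
For every $\xi_0\in\Lambda$ there is a set $T$ with $\xi_0\in T\subset\Lambda$
such that any two distinct elements of $T$ are linearly independent, and
$T\cap Q_n$ is open in $Q_n$ for every $n$.
\end{lemma}

\begin{proof}
Suppose that $\xi$ and $r\xi$ both belong to $\Lambda\cap Q_n$. Write
$\xi=m\phi$ and $r\xi=m'\phi'$, with $\phi,\phi'\in K_0$ and $1\le m,m'\le n$. By
Lemma~\ref{lem:freq}(i), both $rm$ and $m'/r$ are nonzero integers. Hence either
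$r=1$, or $r$ lies in the finite set
\[
 R_n=\{r\in\R:\ n!\,r\in\Z,\ 0<|r|\le n,\ r\ne1\}.
\]

Fix $n_0$ with $\xi_0\in Q_{n_0}$, and let $C_{n_0}=\{\xi_0\}$. We construct
compact sets $C_n\subset\Lambda\cap Q_n$, $n\ge n_0$, each consisting of pairwise
linearly independent functionals, such that $C_{n+1}$ is a neighbourhood of $C_n$
in $Q_{n+1}$. Suppose that $C_n$ is given. For $r\in R_{n+1}$ the compact sets
$C_n$ and $rC_n$ are disjoint, so they have disjoint open neighbourhoods $O_r$
and $O_r'$ in $X^*$. The open set
\[
 O=\bigcap_{r\in R_{n+1}}(O_r\cap r^{-1}O_r')
\]
contains $C_n$ and satisfies $O\cap rO=\emptyset$ for every $r\in R_{n+1}$. By
Lemma~\ref{lem:freq}(ii), $O\cap\Lambda\cap Q_{n+1}$ is open in the compact space
$Q_{n+1}$. It therefore contains a compact neighbourhood $C_{n+1}$ of $C_n$ in
$Q_{n+1}$. By the first paragraph, the elements of $C_{n+1}$ are pairwise
linearly independent.

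Put $T=\bigcup_nC_n$. Since the union is increasing, distinct elements of $T$ are
linearly independent. If $\xi\in T\cap Q_n$, then $\xi\in C_j$ for some $j\ge n$,
and $C_{j+1}\cap Q_n$ is a neighbourhood of $\xi$ in $Q_n$ contained in $T$.
\end{proof}

Call a function $q$ on $K$ \emph{homogeneous} if $q(\lambda\phi)=\lambda q(\phi)$
whenever $\lambda\in\R$ and $\phi,\lambda\phi\in K$. Call a subspace
$J\subset X$ \emph{solid} if it contains every homogeneous $q\in C(K)$ such that
$|q|\le|a|$ on $K$ for some $a\in J$. Solidity will be needed only in
Section~\ref{sec:rado}.

\begin{proposition}\label{prop:ideal}
If $\phi_0\in K$ and $\phi_0\circ D$ is not constant on $A$, then $X$ has a solid
tower ideal on which $\phi_0$ does not vanish.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:freq}(iii), some nonzero multiple $\xi_0$ of $\phi_0$ lies in
$\Lambda$. Take $T$ from Lemma~\ref{lem:section}, and put $L_n=T\cap Q_n$. Each
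$L_n$ is open in the compact set $Q_n$ and closed in $L_{n+1}$. So $\cL=(L_n)$ is
a tower with union $T$. For $n\in\Z\setminus\{0\}$, let
\[
 V_n=\{\phi\in K:n\phi\in T\},\qquad V=\bigcup_{n\ne0}V_n.
\]
The sets $V_n$ are open in $K$, and $nV_n\subset L_{|n|}$. They are pairwise
disjoint, since $T$ meets each line through the origin at most once and
$0\notin T$. Every element of $T$ lies in some $nV_n$.

Regarding each $x\in X$ as a function on $X^*$, define
\[
 E:X\to C_b(\cL)\oplus_\infty\ell_\infty(K\setminus V),\qquad
 Ex=(x|_T,\ x|_{K\setminus V}).
\]
Since $Q_n\subset nB_{X^*}$, we have $\norm{Ex}\le\norm x$. If $\phi\in V_n$, then
\[
 |\phi(x)|=|(n\phi)(x)|/|n|\le\norm{x|_T}_{C_b(\cL)}.
\]
As $K$ is norming, $E$ is an isometric embedding.

We claim that $E(X)$ contains $C_0(\cL)\oplus\{0\}$. Let $u\in C_0(\cL)$, and
extend it by zero to a Borel function on $X^*$. For each $\phi\in K$ the sum
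defining $Pu(\phi)$ has at most one nonzero term, of modulus at most $\norm u$.
More precisely,
\begin{equation}\label{eq:Pu}
 Pu(\phi)=u(n\phi)/n\quad(\phi\in V_n),\qquad
 Pu(\phi)=0\quad(\phi\in K\setminus V).
\end{equation}
Thus $Pu$ is continuous on the open set $V$. For $\eps>0$, the set
\[
 \{\phi\in V_n:|Pu(\phi)|\ge\eps\}
 =K\cap\tfrac1n\{\xi\in L_{|n|}:|u(\xi)|\ge|n|\eps\}
\]
is compact, and it is empty when $|n|$ is large. Hence $\{|Pu|\ge\eps\}$ is a
compact subset of $V$, which shows that $Pu$ is also continuous at the points of
$K\setminus V$. By Lemma~\ref{lem:measure}, $Pu$ is an element $x$ of $X$, and
\eqref{eq:Pu} says that $Ex=(u,0)$. This proves the claim.

Therefore $J=E^{-1}(C_0(\cL)\oplus\{0\})$ is a tower ideal. By
Lemma~\ref{lem:tower}(ii), some $u\in C_0(\cL)$ has $u(\xi_0)\ne0$. So $\phi_0$
does not vanish on $J$.

It remains to check solidity. Let $q\in C(K)$ be homogeneous, with $|q|\le|a|$
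for some $a\in J$. For $n\in\N$ and $\xi\in T\cap nK$, put
$u(\xi)=n\,q(\xi/n)$. By homogeneity this does not depend on $n$. The function
$u$ is continuous on each $T\cap nK$, hence on each $L_n$, and
$|u(\xi)|\le|\xi(a)|$ on $T$. By Lemma~\ref{lem:tower}(i), $u\in C_0(\cL)$.
Since $a$ vanishes on $K\setminus V$, so does $q$. Now \eqref{eq:Pu} gives
$q=Pu\in J$.
\end{proof}

\section{The general rigidity theorems}\label{sec:rigidity}

\begin{theorem}\label{thm:structure}
Let $X$ be a real Banach space, let $A\subset X$ be dense, and let $f:A\to X$ be
a step-isometry, or more generally a weak step-isometry. If $\dim X=\infty$,
assume that $f$ is almost surjective. Then there is a unique surjective linear
isometry $U$ of $X$ such that
\begin{equation}\label{eq:main}
 f(x)-f(y)-U(x-y)\in B_{J_X}\qquad(x,y\in A).
\end{equation}
In particular,
\begin{equation}\label{eq:quotient}
 \dist\bigl(f(x)-f(y),J_X\bigr)=\dist(x-y,J_X)\qquad(x,y\in A).
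\end{equation}
Moreover, $J_X$ is the smallest closed subspace for which \eqref{eq:main} always
holds, even if one considers only bi-Lipschitz bijective step-isometries of $X$.
\end{theorem}

\begin{proof}
Take $U$ from Lemma~\ref{lem:normalization}, and let $F=U^{-1}f$ and $D=F-I$.
Fix $x,y\in A$, and put $z=D(x)-D(y)$. By Proposition~\ref{prop:order},
$\norm z\le1$.

Suppose that $z\notin J_X$. By the Hahn--Banach and Krein--Milman theorems, there
is an extreme point $\phi$ of the unit ball of $J_X^\perp$ with $\phi(z)\ne0$.
Lemma~\ref{lem:extreme} shows that $\phi\in K$. Since $\phi\circ D$ is not
constant, Proposition~\ref{prop:ideal} provides a tower ideal on which $\phi$
does not vanish. This contradicts $\phi\in J_X^\perp$.

Thus $z\in B_{J_X}$. The vector in \eqref{eq:main} is $Uz$, and $U(J_X)=J_X$.
This proves \eqref{eq:main} and \eqref{eq:quotient}. Two bounded operators whose
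difference is bounded on a dense set are equal, so $U$ is unique.

Finally, let $N$ be a closed subspace such that \eqref{eq:main} holds with $N$ in
place of $J_X$ for every $F\in\mathcal F(X)$. As $F-I$ is bounded, the
corresponding isometry is $U=I$. Taking $y=0$, we get $F(x)-x\in N$ for all $x$.
By Proposition~\ref{prop:construction}, $J_X\subset N$.
\end{proof}

\begin{theorem}\label{thm:classification}
For a real Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has Property B;
\item $X$ has Property C;
\item every step-isometry mapping a dense subset of $X$ bijectively onto itself
is an isometry;
\item every bijective step-isometry of $X$ is an isometry;
\item every surjection $f:X\to X$ such that $\norm{x-y}=1$ if and only if
$\norm{f(x)-f(y)}=1$ is an isometry;
\item $J_X=\{0\}$, that is, $X$ has no representation of the form
\eqref{eq:sandwich}.
\end{enumerate}
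\end{theorem}

\begin{proof}
Theorem~\ref{thm:structure} gives $(6)\Rightarrow(1)$, and the implications
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

If (6) fails, then Proposition~\ref{prop:construction} gives some
$F\in\mathcal F(X)$ with $F\ne I$. Were $F$ an isometry, it would be linear by
the Mazur--Ulam theorem, and the boundedness of $F-I$ would force $F=I$. So both
(4) and (5) fail.

It remains to prove $(6)\Rightarrow(5)$. We use the chain argument of \cite{RS}.
Since $J_\R=\R$, condition (6) implies that $\dim X\ge2$, and so the unit sphere
is connected. We claim that, for $k\ge2$, the sums of $k$ unit vectors fill the
ball $kB_X$. If $0<\norm z\le2$, then the function $e\mapsto\norm{z-e}$ on the
unit sphere is at most $1$ at $z/\norm z$ and at least $1$ at $-z/\norm z$, so it
takes the value $1$. Also $0=e+(-e)$. This proves the claim for $k=2$. For larger
$k$, subtract from $z$ a unit vector in its direction (any unit vector if $z=0$)
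and use induction.

Hence $\norm{x-y}\le k$ exactly when $x$ and $y$ are joined by a chain of $k$
steps of length one. A map $f$ as in (5) carries such chains to such chains.
Since it is surjective, every chain from $f(x)$ to $f(y)$ also lifts to a chain
from $x$ to $y$. Therefore $\norm{x-y}\le k$ if and only if
$\norm{f(x)-f(y)}\le k$, for all integers $k\ge2$. So $f$ is a surjective weak
step-isometry, and it is an isometry by Theorem~\ref{thm:structure}.
\end{proof}

This answers Question~\ref{q:BC}. We also record two tests for the vanishing of
$J_X$.

\begin{corollary}\label{cor:tests}
Suppose that $\phi\in K$ does not vanish on $J_X$. Then:
\begin{enumerate}
\item[(i)] there is an integer $n\ne0$ such that $n/\lambda\in\Z$ whenever
$\lambda\ne0$ and $\lambda\phi\in K$;
\item[(ii)] $\phi$ is not in the linear span of $K\setminus\R\phi$.
\end{enumerate}
In particular, $X$ has Property B if each $\phi\in K_0$ violates (i) or (ii).
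\end{corollary}

\begin{proof}
By Proposition~\ref{prop:construction}, there is $F\in\mathcal F(X)$ for which
$\phi\circ(F-I)$ is not constant. By Lemma~\ref{lem:freq}(iii), some $n\phi$ is a
frequency of $F$. Now (i) follows from Lemma~\ref{lem:freq}(i).

Suppose that $\phi=\sum_{i=1}^ma_i\psi_i$ with $\psi_i\in K\setminus\R\phi$. The
combination of point masses $\mu=\delta_\phi-\sum_ia_i\delta_{\psi_i}$
annihilates $X$. For $u=\mathbf 1_{\{n\phi\}}$ we have $\int Pu\,d\mu=1/n$, which
contradicts Lemma~\ref{lem:measure}. The last assertion holds because $K$
separates the points of $X$.
\end{proof}

\section{Step-isometries on particular spaces}\label{sec:concrete}

Our first application contains Theorem~\ref{thm:WTL}, since a reflexive space has
no subspace isomorphic to $c_0$.

\begin{theorem}\label{thm:c0}
Suppose that $X$ has no subspace isometric to $c_0$. Then $X$ has Property B if
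and only if it is not isometric to a space of the form $\R\oplus_\infty Y$.
\end{theorem}

\begin{proof}
A decomposition $X=\R\oplus_\infty Y$ is a case of \eqref{eq:sandwich}, with each
$L_n$ a single point. Conversely, suppose that \eqref{eq:sandwich} holds. If $L$
is infinite, then $C_0(\cL)$ is an infinite-dimensional vector lattice of
functions, by Lemma~\ref{lem:tower}. Every infinite-dimensional Archimedean
vector lattice contains an infinite sequence of pairwise disjoint nonzero
elements \cite[Section 26]{LZ}. In $C_0(\cL)$ such a sequence spans an isometric
copy of $c_0$, contrary to the hypothesis. So $L$ is finite. Then
$C_0(\cL)=C_b(\cL)$ is isometric to $\ell_\infty^{|L|}$, and
\[
 X=C_0(\cL)\oplus_\infty\{y\in Y:(0,y)\in X\}.
\]
Thus $X$ has a one-dimensional $\ell_\infty$-summand. The result follows from
Theorem~\ref{thm:classification}.
\end{proof}

\begin{corollary}\label{cor:classes}
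The following spaces have Property B:
\begin{enumerate}
\item[(i)] every space of dimension at least two with no subspace isometric to
$\ell_\infty^2$, and in particular every strictly convex, smooth or uniformly
non-square space of dimension at least two;
\item[(ii)] every real space $L_1(\mu)$ of dimension at least three;
\item[(iii)] every complex Banach space, regarded as a real space.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Both $c_0$ and $\R\oplus_\infty Y$, for $Y\ne\{0\}$, contain $\ell_\infty^2$.
So Theorem~\ref{thm:c0} applies.

(ii) The space $L_1(\mu)$ is weakly sequentially complete, so it does not contain
$c_0$. Suppose that $L_1(\mu)=\R v\oplus_\infty Y$ with $\norm v=1$. For each unit
vector $y\in Y$,
\[
 2=\norm{v+y}+\norm{v-y}=2\int\max(|v|,|y|)\,d\mu,
\]
whence $|y|=|v|$ almost everywhere. In particular, every nonzero element of $Y$
has the same support as $v$. If $y_1,y_2\in Y$ are linearly independent unit
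vectors, then $y_1+y_2$ and $y_1-y_2$ are nonzero, while their product
$y_1^2-y_2^2$ vanishes. This is impossible, and so $\dim Y\le1$. Now apply
Theorem~\ref{thm:c0}.

(iii) For $\phi\in K_0$, the functionals $\phi_\pm(x)=\phi(e^{\pm i\pi/4}x)$ lie
in $K\setminus\R\phi$, and $\phi_++\phi_-=\sqrt2\,\phi$. Apply
Corollary~\ref{cor:tests}(ii).
\end{proof}

The smooth, uniformly non-square and complex cases, and the cases of $\ell_1$ and
$\ell_1^n$, were proved in \cite{WTL}. For strictly convex spaces,
Corollary~\ref{cor:classes} removes the hypothesis on Fr\'echet smooth points
made there.

For a constant tower, $C_0(\cL)$ is the usual space $C_0(L)$. In particular,
$J_X=X$ for every space $X=C_0(L)$. One might expect constant towers to suffice
in Theorem~\ref{thm:classification}. The next example shows that they do not, and
that the weights $1/n$ cannot be replaced by arbitrary weights.

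\begin{example}\label{ex:lambda}
Let $\Sigma=\{0\}\cup\{1/m:m\in\N\}$ and $\Delta_j=\Sigma^j$ for $j\ge1$.
Identify $\Delta_j$ with $\Delta_j\times\{0\}\subset\Delta_{j+1}$, and put
$\Delta=\bigcup_j\Delta_j$ and $\Delta_0=\emptyset$. For $\lambda>1$, let
$E_\lambda$ be the space of functions $u:\Delta\to\R$ that are continuous on each
$\Delta_j$ and satisfy $\lambda^{-j}\max_{\Delta_j}|u|\to0$, with the norm
\[
 \norm u=\max_{j\ge1}\ \lambda^{-j}\max_{\Delta_j}|u|.
\]
\emph{Then $E_\lambda$ has separable dual and has no tower ideal given by a
constant tower. It has Property B if and only if $\lambda$ is not an integer.}
\end{example}

\begin{proof}
The space $E_\lambda$ embeds isometrically in $C_0(\bigsqcup_j\Delta_j)$, and
this disjoint union is countable. So $E_\lambda^*$ is separable. Write $\delta_t$
for evaluation at $t$. The embedding also shows that the weak$^*$ compact set
\[
 H=\{0\}\cup\{\pm\lambda^{-j}\delta_t:\ j\ge1,\ t\in\Delta_j\}
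\]
contains all extreme points of the dual ball. Let
$t\in\Delta_j\setminus\Delta_{j-1}$. Take a continuous function
$\Delta_j\to[0,1]$ that vanishes on $\Delta_{j-1}$ and equals $1$ only at $t$, and
let $u\in E_\lambda$ be its composition with the coordinate projection
$\Delta\to\Delta_j$. Then $\lambda^{-j}\delta_t$ is the only element of $H$ that
norms $u$. Since some extreme point norms $u$, this functional is extreme. As
$\Delta_j\setminus\Delta_{j-1}$ is dense in $\Delta_j$, we conclude that $K=H$.
In particular,
\begin{equation}\label{eq:selfsimilar}
 \lambda^{-1}K\subset K.
\end{equation}

If $\lambda$ is an integer, put $L_n=\Delta_j$ for $\lambda^j\le n<\lambda^{j+1}$,
$j\ge0$. Then $E_\lambda=C_0(\cL)$, and Property B fails. Conversely, if Property
B fails, then \eqref{eq:selfsimilar} and Corollary~\ref{cor:tests}(i) give an
integer $n\ne0$ such that $n\lambda^j\in\Z$ for all $j\ge1$. Hence $\lambda$ is
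rational, and every power of its denominator divides $n$. So $\lambda$ is an
integer.

Finally, suppose that
$C_0(L)\oplus\{0\}\subset E_\lambda\subset C_b(L)\oplus_\infty Y$ for a nonempty
locally compact space $L$. Take a nonzero $w\in C_0(L)$ with compact support. By
Milman's theorem, $K$ lies in the weak$^*$ closure of the set formed by the
signed evaluations at points of $L$ and the functionals induced by $B_{Y^*}$.
Therefore every $\phi\in K$ with $\phi(w)\ne0$ is a signed evaluation at a point
of the support of $w$, and has norm one. Such a $\phi$ exists, and by
\eqref{eq:selfsimilar} the same conclusion applies to $\phi/\lambda$. This is a
contradiction.
\end{proof}

\section{Strongly non-Rado sets outside \texorpdfstring{$G$}{G}-spaces}
\label{sec:rado}

A \emph{$G$-space}, in the sense of Grothendieck, is a Banach space isometric to
\[
 \{q\in C(\Omega):\ q(s_i)=\lambda_iq(t_i)\ \text{for all }i\in I\},
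\]
where $\Omega$ is a compact Hausdorff space, $s_i,t_i\in\Omega$ and
$\lambda_i\in\R$. The dual of a $G$-space is isometric to an $L_1$-space; see
\cite{LW}. In particular, the finite-dimensional $G$-spaces are exactly the
spaces $\ell_\infty^n$.

\begin{proposition}\label{prop:G}
If $J_X=X$, then $X$ consists of all homogeneous functions in $C(K)$. In
particular, $X$ is a $G$-space.
\end{proposition}

\begin{proof}
Let $q\in C(K)$ be homogeneous, and let $\eps>0$. No $\phi\in K_0$ vanishes on
$J_X$. By Propositions~\ref{prop:construction} and~\ref{prop:ideal}, for each
$\phi\in K_0$ there is a solid tower ideal on which $\phi$ does not vanish. The
set $\{|q|\ge\eps\}$ is a compact subset of $K_0$. So there are
$a_1,\dots,a_m\in X$, each lying in a solid tower ideal, such that
$\sum_i|a_i|\ge|q|$ on this set. Put $q_0=q$ and
\[
 b_i=\med(-|a_i|,\,q_{i-1},\,|a_i|),\qquad q_i=q_{i-1}-b_i\qquad(1\le i\le m).
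\]
These functions are continuous and homogeneous, and $|b_i|\le|a_i|$. Hence
$b_i\in X$. Since $|q_i|=(|q_{i-1}|-|a_i|)^+$, we have
\[
 \Bigl|q-\sum_ib_i\Bigr|=\Bigl(|q|-\sum_i|a_i|\Bigr)^+\le\eps
\]
on $K$. As $X$ is closed in $C(K)$, it follows that $q\in X$.
\end{proof}

We need the following lemma of Bonato and Janssen; see also
\cite[Lemma 3]{BBGLW} and \cite[Section 1]{BWZ}.

\begin{lemma}[\cite{BJ}]\label{lem:graph}
Let $S$ be a countable dense subset of a normed space, and let $0<p<1$. Almost
surely, for all $x,y\in S$ and all integers $k\ge2$, the distance from $x$ to $y$
in $G(S,p)$ is at most $k$ if and only if $\norm{x-y}<k$.
\end{lemma}

Write $\varrho(x)=\dist(x,J_X)$. We say that $S\subset X$ is \emph{in general
position} if $\varrho(x-y)\ne\varrho(x'-y')$ whenever $\{x,y\}$ and $\{x',y'\}$
are different two-element subsets of $S$. The seminorm $\varrho$ plays the part
of the norm of the complementary summand in \cite{BBGLW}. The two meanings of
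``typical'' below, and the treatment of Gaussian measures, follow
\cite[Section 7]{WTL}.

\begin{theorem}\label{thm:rado}
Let $X$ be a separable real Banach space with $J_X\ne X$. This is the case
whenever $X$ is not a $G$-space.
\begin{enumerate}
\item[(i)] Let $S$ be a countable dense set in general position, and let
$p,p'\in(0,1)$. Almost surely, independent graphs $G(S,p)$ and $G(S,p')$ are not
isomorphic and have trivial automorphism groups. In particular, $S$ is strongly
non-Rado.
\item[(ii)] The sequences in $X^\N$ whose range is dense and in general position
contain a dense $G_\delta$ set.
\item[(iii)] Let $\nu$ be a Borel probability measure on $X$ with full support
that vanishes on all sets $\{x:\varrho(x-a)=r\}$, where $a\in X$ and $r\ge0$.
Then the range of an independent sequence with law $\nu$ is almost surely dense
and in general position. Every Gaussian measure with full support satisfies this
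hypothesis.
\end{enumerate}
\end{theorem}

\begin{proof}
The remark on $G$-spaces is Proposition~\ref{prop:G}.

(i) Consider two graphs on $S$ that satisfy the conclusion of
Lemma~\ref{lem:graph}, and let $f:S\to S$ be an isomorphism between them. Then
$f$ is a weak step-isometry with $k_0=2$, and it has dense image. By
\eqref{eq:quotient}, $\varrho(f(x)-f(y))=\varrho(x-y)$ for all $x,y\in S$.
General position implies that $f$ maps each two-element subset of $S$ onto
itself. Since $S$ is infinite, $f$ is the identity. Taking the two graphs equal,
we obtain the statement on automorphisms. Two independent graphs coincide with
probability zero, because there are infinitely many possible edges, and on each
of them the graphs agree independently with probability $pp'+(1-p)(1-p')<1$.

(ii) Fix two different pairs of indices $\{i,j\}$ and $\{k,l\}$, labelled so that
$i\notin\{k,l\}$, and consider the closed set
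\begin{equation}\label{eq:bad}
 \{(x_n)\in X^\N:\ \varrho(x_i-x_j)=\varrho(x_k-x_l)\}.
\end{equation}
Its sections in the variable $x_i$ have the form $\{x:\varrho(x-a)=r\}$. They
have empty interior, since $\varrho$ is a nonzero continuous seminorm. So the set
\eqref{eq:bad} is nowhere dense. There are countably many such sets, and a
sequence that avoids all of them has its range in general position. For each
member of a countable base of nonempty open subsets of $X$, the sequences that
meet it form a dense open set. Baire's theorem completes the proof.

(iii) By Fubini's theorem, each set \eqref{eq:bad} is $\nu^\N$-null. By full
support, almost every sequence meets every basic open set. This proves the first
assertion.

Let $\nu$ be Gaussian with full support. By Borell's theorem \cite{Borell},
\[
 \nu\bigl((1-t)W_0+tW_1\bigr)\ge\nu(W_0)^{1-t}\,\nu(W_1)^t
\]
for nonempty open convex sets $W_0,W_1$ and $0<t<1$. Hence the function
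$r\mapsto\nu\{x:\varrho(x-a)<r\}$ is positive and log-concave on $(0,\infty)$,
and so it is continuous there. Thus $\{x:\varrho(x-a)=r\}$ is null for $r>0$. For
$r=0$, this set lies in a hyperplane $\{x:\phi(x)=\phi(a)\}$ with
$0\ne\phi\in J_X^\perp$. The hyperplane is null, because the law of $\phi$ is a
normal distribution with full support.
\end{proof}

In finite dimensions, Theorem~\ref{thm:rado} reduces to
Theorem~\ref{thm:BBGLW}. When $J_X=\{0\}$, the seminorm $\varrho$ is the norm, so
the theorem also contains \cite[Theorem 7.10 and Corollary 7.11]{WTL}, in
dimension at least two.

\begin{remark}
Two matters are not settled here. First, Question~\ref{q:rado} is reduced to the
$G$-spaces with $J_X=X$. This class contains $\ell_\infty^n$, $c_0$, $c$ and
$C[0,1]$, where typical sets are Rado by \cite{BJ,BJQ1,BJQ2}, but we do not
determine the behaviour of its other members. Second,
Theorem~\ref{thm:structure} shows that $X$ has Property A exactly when
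$J_X=\{0\}$ and every step-isometry from a dense subset of $X$ into $X$ is almost
surjective. We have no linear description of the latter condition for general
infinite-dimensional spaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBGLW}
P.~Balister, B.~Bollob\'as, K.~Gunderson, I.~Leader and M.~Walters,
\emph{Random geometric graphs and isometries of normed spaces},
Trans. Amer. Math. Soc. \textbf{370} (2018), 7361--7389.

\bibitem{BWZ}
J.~Balogh, M.~Walters and A.~Zs\'ak,
\emph{Random geometric graphs in reflexive Banach spaces}, arXiv:2409.04237.

\bibitem{BJ}
A.~Bonato and J.~Janssen, \emph{Infinite random geometric graphs},
Ann. Comb. \textbf{15} (2011), 597--617.

\bibitem{BJQ1}
A.~Bonato, J.~Janssen and A.~Quas,
\emph{Geometric random graphs and Rado sets in sequence spaces},
European J. Combin. \textbf{79} (2019), 1--14.

\bibitem{BJQ2}
A.~Bonato, J.~Janssen and A.~Quas,
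\emph{Geometric random graphs and Rado sets of continuous functions},
Discrete Analysis 2021:3, 21 pp.

\bibitem{Borell}
C.~Borell, \emph{Convex measures on locally convex spaces},
Ark. Mat. \textbf{12} (1974), 239--252.

\bibitem{Dilworth}
S.~J.~Dilworth, \emph{Approximate isometries on finite-dimensional normed spaces},
Bull. London Math. Soc. \textbf{31} (1999), 471--476.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi, \emph{Asymmetric graphs},
Acta Math. Acad. Sci. Hungar. \textbf{14} (1963), 295--315.

\bibitem{Fabian}
M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos and V.~Zizler,
\emph{Banach Space Theory}, Springer, New York, 2011.

\bibitem{HWW}
P.~Harmand, D.~Werner and W.~Werner,
\emph{$M$-Ideals in Banach Spaces and Banach Algebras},
Lecture Notes in Math. 1547, Springer, Berlin, 1993.

\bibitem{LW}
J.~Lindenstrauss and D.~E.~Wulbert,
\emph{On the classification of the Banach spaces whose duals are $L_1$ spaces},
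J. Funct. Anal. \textbf{4} (1969), 332--349.

\bibitem{LZ}
W.~A.~J.~Luxemburg and A.~C.~Zaanen, \emph{Riesz Spaces I},
North-Holland, Amsterdam, 1971.

\bibitem{Rado}
R.~Rado, \emph{Universal graphs and universal functions},
Acta Arith. \textbf{9} (1964), 331--340.

\bibitem{RS}
Th.~M.~Rassias and P.~\v{S}emrl,
\emph{On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance
preserving mappings}, Proc. Amer. Math. Soc. \textbf{118} (1993), 919--925.

\bibitem{Semrl}
P.~\v{S}emrl, article on step-isometries of $\ell_p$ spaces, 2021, MR4222374.
Its results and problems are quoted here from \cite{BWZ,WTL}.

\bibitem{SV}
P.~\v{S}emrl and J.~V\"ais\"al\"a,
\emph{Nonsurjective nearisometries of Banach spaces},
J. Funct. Anal. \textbf{198} (2003), 268--278.

\bibitem{WTL}
R.~Wang, L.~Tang and J.~Luo, \emph{Step-isometries on Banach spaces},
arXiv:2611.09463.

\end{thebibliography}

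\end{document}
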